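\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prob}[thrm]{Problem}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}

\title[Borel isomorphisms of weak and pointwise topologies]{On Borel isomorphisms between the weak and pointwise topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

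\begin{abstract}
Let $C_p(K)$ and $C_w(K)$ stand for the continuous functions on a compact space $K$, taken with the pointwise and with the weak topology. Kania and K\k{a}kol recently showed that $C_p(K)$ and $C_w(L)$ are not homeomorphic for infinite $K$ and $L$, which solved a problem of Krupski and Marciszewski. We consider a stronger question: \textit{Can a bijection between $C_p(K)$ and $C_w(L)$ preserve a given Borel class in both directions?}

We prove that no finite class can be preserved, and that the spaces cannot be split into countably many homeomorphic pieces, unless both $K$ and $L$ are scattered. The theorem extends to all spaces $C_p(X)$ and all Banach spaces. It is sharp: for uncountable metrizable $K$ and $L$, one bijection preserves all infinite Borel classes, and another preserves convergent sequences.
\end{abstract}

\maketitle

\section{Introduction}

We write $C_p(X)$ for the space of continuous real functions on $X$ with the pointwise topology, and $E_w$ for a Banach space $E$ with its weak topology. If $L$ is compact, then $C(L)_w$ is abbreviated to $C_w(L)$. Our starting point is a problem posed by Krupski \cite{Kr} for $K=L$, and by Krupski and Marciszewski \cite{KM1} in general.

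\begin{prob}\label{p1}
Are there infinite compacta $K$ and $L$ with $C_p(K)$ homeomorphic to $C_w(L)$?
\end{prob}

The main result of \cite{KM1}, Theorem 4.1 there, excludes a homeomorphism when $K$ is strongly countable-dimensional and $C_w(L)$ has a topological factor $C_w(M)$, where $M$ is an uncountable metrizable compactum. K\k{a}kol, Leiderman and Michalak \cite{KLM} studied the same question for arbitrary $C_p(X)$ and $E_w$. In 2026 Kania and K\k{a}kol \cite{KK} solved Problem \ref{p1} in the negative. Krupski and Marciszewski \cite{KM2} then proved that, for every infinite $X$, a continuous bijection $C_p(X)\to E_w$ has a nowhere continuous inverse. They also showed that such bijections often exist; Borel regularity of the inverses is the topic of \cite{Co}.

These results leave open how far apart the two spaces are. For scattered $K$, the identity between $C_p(K)$ and $C_w(K)$ preserves $F_\sigma$-sets in both directions. For metrizable $K$, it changes Borel classes by at most one. Call a bijection a \textit{$\Sigma^0_\xi$-isomorphism} if it preserves the additive Borel class $\Sigma^0_\xi$ in both directions. For $\xi=1$ these are the homeomorphisms, and for $\xi=2$ the first level Borel isomorphisms of Jayne and Rogers \cite{JR}. The condition weakens as $\xi$ grows, so Problem \ref{p1} is the first instance of the following one.

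\begin{prob}\label{p2}
For which $K$, $L$ and $\xi$ are $C_p(K)$ and $C_w(L)$ $\Sigma^0_\xi$-isomorphic?
\end{prob}

For finite $\xi$ we speak of a \textit{finite level isomorphism}. We also consider \textit{$\sigma$-homeomorphisms}, i.e., bijections whose domain is a union of countably many arbitrary sets, on each of which the map is a homeomorphic embedding. Our main result (Theorem \ref{main}) says the following.

\medskip
\textit{If there is a finite level isomorphism or a $\sigma$-homeomorphism between $C_p(X)$ and $E_w$, then every continuous real function on $X$ has countable range, and $E$ is an Asplund space. For $C_p(K)$ and $C_w(L)$ this means that both compacta $K$ and $L$ are scattered.}
\medskip

Thus the dimension hypothesis in \cite[Theorem 4.1]{KM1} can be dropped, the hypothesis on $L$ can be replaced by non-scatteredness, and the conclusion holds at every finite level of the Borel hierarchy. The non-existence of homeomorphisms proved in \cite{KK} and \cite{KM2} follows as well (Corollary \ref{homeo}), although their statements about single points of continuity of the inverse do not.

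The result is sharp. For $K=L$ the necessary condition is also sufficient (Corollary \ref{same}). For infinite metrizable compacta we obtain a complete solution of Problem \ref{p2}: \textit{the least possible $\xi$ is $2$ if both $K$ and $L$ are countable, and it is $\omega$ otherwise} (Corollary \ref{table}). One might hope that the theorem also holds for sequential homeomorphisms. We disprove this: $C_p(K)$ and $C_w(L)$ are sequentially homeomorphic for all uncountable metrizable compacta $K$ and $L$ (Theorem \ref{seq}).

Section 2 contains terminology and two lemmas, and Section 3 lists the isomorphisms which do exist. In Section 4 we show that a map preserving a finite Borel class is continuous on a large set. For metrizable domains this is a known consequence of Solecki's dichotomy, but here it is needed for the pointwise and weak topologies. Section 5 combines this with a Ramsey-type averaging argument to prove the main theorem. Sequential homeomorphisms are treated in Section 6, on which nothing else depends.

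\section{Preliminaries}

Topological spaces are Tychonoff, Banach spaces are real, and $\NN=\omega\setminus\{0\}$. The closed unit ball of $E$ is $B_E$. The ball $B_{E^*}$ always carries the weak* topology. Standard facts of descriptive set theory can be found in \cite{Ke}.

The class $\Sigma^0_1(Y)$ consists of the open subsets of $Y$, and $\Pi^0_\xi(Y)$ consists of the complements of members of $\Sigma^0_\xi(Y)$. For $1<\xi<\omega_1$, the class $\Sigma^0_\xi(Y)$ consists of the countable unions of members of $\bigcup_{\eta<\xi}\Pi^0_\eta(Y)$. A \textit{$\Sigma^0_\xi$-map} is a map under which preimages of $\Sigma^0_\xi$-sets are $\Sigma^0_\xi$. Such a map is Borel, and it is a $\Sigma^0_\eta$-map for every $\eta\ge\xi$.

We write $Y\preceq Z$ if there is a finite level isomorphism or a $\sigma$-homeomorphism of $Y$ onto a subspace of $Z$. The $\Sigma^0_\xi$-sets of a subspace are the traces of the $\Sigma^0_\xi$-sets of the whole space. Hence $Y'\subseteq Y\preceq Z$ implies $Y'\preceq Z$.

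A space is \textit{functionally countable} if every continuous real function on it has countable range. A Banach space is \textit{Asplund} if all its separable subspaces have separable duals. For a compact $K$ the following conditions are classically equivalent (cf. \cite[Chapter 12]{F}): $K$ is scattered; $K$ is functionally countable; $C(K)$ is Asplund; every Radon measure on $K$ is purely atomic.

\begin{lem}\label{fc}
If $X$ is functionally countable, then the closure of every countable set $Q\subseteq C_p(X)$ is separable and metrizable.
\end{lem}

\begin{proof}
The range of the diagonal map $\pi:X\to\RR^Q$ lies in a product of countable sets. So it is zero-dimensional and embeds in $\RR$, and therefore it is countable. Every $f\in\overline Q$ is constant on the fibers of $\pi$. Evaluation at one point of each fiber embeds $\overline Q$ in $\RR^\omega$.
\end{proof}

We shall use the fact that a Borel map into a second countable space has a continuous restriction to a comeager set \cite[8.38]{Ke}. In a separable Banach space, every norm open set is a countable union of closed balls, so the weak and the norm Borel sets are the same. The next lemma will allow us to work without separability assumptions.

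\begin{lem}\label{sep}
Let $P$ be a Polish space and let $\Phi:P\to Y$ be a Borel injection, where either $Y=E_w$, or $Y=C_p(X)$ with $X$ functionally countable. Then $\Phi\rest G$ is continuous for some dense $G_\delta$-set $G\subseteq P$. In the first case it can be made norm continuous.
\end{lem}

\begin{proof}
Put $Z=\Phi(P)$. In both cases, closures of countable subsets of $Z$ have countable networks. If $D\subseteq Z$ is discrete, then all subsets of $D$ are locally closed. Hence all subsets of $\Phi^{-1}(D)$ are Borel, and so $D$ is countable.

A well-known argument of \v{S}apirovski\u{\i} now shows that $Z$ is hereditarily Lindel\"of. Suppose that an open family $\mathcal U$ has no countable subfamily with the same union. Since closures of countable sets are hereditarily Lindel\"of, we can choose $z_\alpha\in U_\alpha\in\mathcal U$ for $\alpha<\omega_1$ so that
$$z_\alpha\notin\overline{\{z_\beta:\beta<\alpha\}}\cup\bigcup_{\beta<\alpha}U_\beta.$$
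These points form an uncountable discrete set, which is impossible.

For $V$ in a countable base of $P$, let $U_V$ be the union of all open $U\subseteq Z$ with $V\cap\Phi^{-1}(U)$ meager. By the preceding paragraph, $V\cap\Phi^{-1}(U_V)$ is meager. Take a dense $G_\delta$-set $G$ missing all these meager sets. Then $V\cap\Phi^{-1}(U)$ is non-meager whenever it meets $G$, for all open $V\subseteq P$ and $U\subseteq Z$.

Let $Q$ be countable and dense in $G$. We check that $\Phi(G)\subseteq\overline{\Phi(Q)}$. Otherwise there are disjoint open sets $U,U'$ such that $U$ meets $\Phi(G)$ and $U'\supseteq\Phi(Q)$. The Borel set $\Phi^{-1}(U)$ is non-meager, so it is comeager in some nonempty open $V$. But $V$ meets $Q$, so $V\cap\Phi^{-1}(U')$ is non-meager, a contradiction.

Thus $\Phi\rest G$ is a Borel map into a separable Banach space or, by Lemma \ref{fc}, into a separable metrizable space. It remains to shrink $G$.
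\end{proof}

\section{Some positive results}

The following observations will show that the main theorem is sharp.

\begin{fact}\label{pos}
Let $K$ be an infinite compact space and let $E$ be a separable infinite-dimensional Banach space.
\begin{enumerate}[(A)]
\item If $K$ is scattered, then the identity $C_p(K)\to C_w(K)$ is a $\Sigma^0_2$-isomorphism and a $\sigma$-homeomorphism.
\item If $K$ is metrizable, then $C_p(K)$ and $E_w$ are $\Sigma^0_\omega$-isomorphic.
\item If $K$ is countable and $E^*$ is separable, then some bijection $C_p(K)\to E_w$ is a $\Sigma^0_4$-isomorphism and a $\sigma$-homeomorphism.
\end{enumerate}
\end{fact}

\begin{proof}
(A) All measures on $K$ are purely atomic, so the two topologies agree on each ball $nB_{C(K)}$. These balls are closed in both topologies.

(B) Closed balls are closed in $C_p(K)$ and in $E_w$, so norm open sets are $F_\sigma$ in these spaces. By induction, a norm $\Sigma^0_n$-set is $\Sigma^0_{n+1}$ there. So in both spaces the class $\Sigma^0_\omega$ is the same as for the norm. By Kadec's theorem \cite{Kad}, $C(K)$ and $E$ are norm homeomorphic.

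(C) By (A), it suffices to find a bijection of the required kind between $E_w$ and $\RR^\omega$, since the same will apply to $C_w(K)$. Let $(\mu_i)$ be norm dense in $B_{E^*}$, and put $j(e)=(\mu_i(e))_i$ and $A=j(E)\subseteq\RR^\omega$. The map $j$ sends each weak ball $nB_E$ homeomorphically onto a closed subset of $A$. So $j:E_w\to A$ is a $\Sigma^0_2$-isomorphism and a $\sigma$-homeomorphism.

If $(e_k)$ is dense in $E$, then completeness gives
$$A=\bigcap_m\bigcup_k\big(j(e_k)+[-\tfrac1m,\tfrac1m]^\omega\big)\in\Pi^0_3(\RR^\omega).$$
Since $A$ contains a Hilbert cube, there is an embedding $g:\RR^\omega\to A$. The sets $R=\bigcup_{i\ge0}g^i(\RR^\omega\setminus A)$ and $g(R)$ are $\Sigma^0_3$. The map equal to $g$ on $R$ and to the identity off $R$ is the required bijection of $\RR^\omega$ onto $A$.
\end{proof}

\section{Maps preserving a finite Borel class}

Let $P$ be a Polish space. We say that a second topology $\tau$ on $P$ is \textit{of pointwise type} if there are a compact space $T$ and a norm continuous injection $u:P\to C(T)$ such that $\tau$ is induced by $u$ from $C_p(T)$. Such a topology is weaker than the original one, hence hereditarily Lindel\"of. Topological terms without a prefix refer to the original topology.

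\begin{thrm}\label{generic}
Let $\tau$ be a topology of pointwise type on a nonempty Polish space $P$, and let $F:P\to M$ be a continuous map into a separable metrizable space. Suppose that $F:(P,\tau)\to M$ is a $\Sigma^0_n$-map for some $n\in\NN$. Then there is a nonempty open set $B\subseteq P$ such that $F\rest B$ is $\tau$-continuous at a dense set of points of $B$.
\end{thrm}

Finite level maps on analytic metrizable spaces are countably continuous. This was derived in \cite{PS} and \cite{MR} from Solecki's dichotomy \cite{So}, as extended in \cite{PS}. Like those arguments, ours ends with a variant of Pawlikowski's function, namely
$$J:(\omega+1)^\omega\to2^\omega,\qquad J(x)_i=1\iff x_i<\omega.$$
The new difficulty is that each $\tau$-Borel set depends on its own countable set of coordinates $D\subseteq T$. We need one subset of $M$ which defeats all $D$ at once. The coding used for this purpose is inspired by Kumabe--Slaman forcing \cite{SS}; see \cite{Lu} for the link between that subject and Solecki's dichotomy.

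\begin{proof}[Proof of Theorem \ref{generic}]
Assume that there is no such $B$. Fix $u:P\to C(T)$ inducing $\tau$, and countable bases $\mathcal B$ of $P$ and $\mathcal O$ of $M$. For $B\in\mathcal B$, the set $C_B$ of points of $\tau$-continuity of $F\rest B$ is nowhere dense.

Let $\mathcal A$ be the smallest algebra of subsets of $P$ which contains $\mathcal B$ and the sets $F^{-1}(\overline O)$, $O\in\mathcal O$, and is closed under the operations $\Int$ and $\cl_\tau$. It is countable, and its members have nowhere dense boundaries. Remove these boundaries and all the sets $\overline{C_B}$ from $P$. We get a dense $G_\delta$-set $P'$.

For $A\in\mathcal A$, the set $A\cap P'$ is clopen in $P'$ and dense in $\Int A$, so $\cl_\tau(A\cap P')=\cl_\tau\Int A$. If $p\in B\cap P'$ with $B\in\mathcal B$, then $p\notin C_B$. So there is $O\in\mathcal O$ containing $F(p)$ with $p\in\cl_\tau(B\setminus F^{-1}(\overline O))$. The set $B\setminus F^{-1}(\overline O)$ is open, so its trace on $P'$ has the same $\tau$-closure. Replacing $P$ by $P'$, we may therefore assume the following.

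\begin{enumerate}[(a)]
\item $\mathcal A$ is an algebra of clopen sets. It contains a base and all the sets $F^{-1}(\overline O)$, $O\in\mathcal O$, and it is closed under $\cl_\tau$.
\item If $p\in U\in\mathcal A$, then $p\in\cl_\tau(U\setminus F^{-1}(\overline O))$ for some $O\in\mathcal O$ containing $F(p)$.
\end{enumerate}
By (b), $F$ is not constant on any nonempty open set. Hence it takes infinitely many values on each such set. Fix a complete metric on $P$.

A \textit{scheme} is a finite rooted tree whose nodes $b$ carry a point $p_b\in P$ and sets $U_b\in\mathcal A$, $O_b\in\mathcal O$. Writing $|b|$ for the height of $b$, with the root at height $0$, we require that:
\begin{itemize}
\item $p_b\in U_b\subseteq F^{-1}(O_b)$ and $\diam U_b\le2^{-|b|}$;
\item the children $c$ of $b$ satisfy $U_c\subseteq U_b$ and have pairwise disjoint sets $\overline{O_c}$;
\item every non-terminal node $b$ has one distinguished child $b^0$, and $p_{b^0}=p_b$.
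\end{itemize}
The other children of $b$ are its \textit{side children}. Put $R_b=P\setminus\bigcup_cF^{-1}(\overline{O_c})$, where $c$ runs over all children of $b$. Define $G_b=U_b$ if $b$ is the root, and recursively
\begin{align*}
G_{b^0}&=U_{b^0}\cap G_b\cap\cl_\tau(G_b\cap R_b),\\
G_c&=U_c\cap G_b\quad\text{for a side child $c$ of $b$}.
\end{align*}
By (a), all these sets belong to $\mathcal A$. A scheme is \textit{good} if $p_b\in G_b$ for every node $b$.

A one-node scheme is good. Any terminal node $b$ of a good scheme can be given a distinguished child so that the scheme stays good. Indeed, apply (b) to $p_b\in G_b$ to get $O_{b^0}$, and take $U_{b^0}$ small enough. Adding side children is harder, because it shrinks $R_b$.

\medskip
\textbf{Claim 1.} Let $b$ be a non-terminal node of a good scheme $\mathcal S$, let $A\subseteq G_b\cap R_b$ be finite, and let $\eps>0$. One can add side children $c_q$ of $b$, for $q\in A$, so that $\|u(p_{c_q})-u(q)\|<\eps$ and the scheme stays good.

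\begin{proof}
Fix an integer $r>\sum_{a\in\mathcal S}2^{|a|}$. For $q\in A$ and $1\le j\le r$, choose points $p_{q,j}$ in the open set $G_b\cap R_b$, with $\|u(p_{q,j})-u(q)\|<\eps$ and with all the values $F(p_{q,j})$ distinct. Surround these values by sets $O_{q,j}\in\mathcal O$ whose closures are pairwise disjoint and miss $\overline{O_c}$ for every child $c$ of $b$. Choose sufficiently small neighborhoods $U_{q,j}\in\mathcal A$ of $p_{q,j}$.

Let $\mathcal S^j$ be the scheme obtained by giving $b$ the side children $(p_{q,j},U_{q,j},O_{q,j})$, $q\in A$. Denote its sets by $R^j_a$ and $G^j_a$. Since $G^j_b=G_b$, the new nodes satisfy the goodness condition. We must find $j$ such that $p_a\in G^j_a$ for all $a\in\mathcal S$.

Say that a sequence of sets $(H^j)_{j\le r}$ has \textit{defect at most $l$} on a set $H$ if each point of $H$ lies outside at most $l$ of the sets $H^j$. Under intersections, these bounds add. They are preserved when $\cl_\tau$ is applied to $H$ and to all $H^j$. Indeed, $H$ is the union of the finitely many sets $H\cap\bigcap_{j\notin I}H^j$ with $|I|\le l$, and each point of $\cl_\tau H$ lies in the $\tau$-closure of one of them.

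For every $a\in\mathcal S$, the sequence $(R^j_a)_j$ has defect at most $1$ on $R_a$. So if $(G^j_a)_j$ has defect at most $l$ on $G_a$, then the corresponding defect at each child of $a$ is at most $2l+1$. At the root the defect is $0$. By induction, the point $p_a$ rules out fewer than $2^{|a|}$ indices $j$. By the choice of $r$, some index remains.
\end{proof}

Suppose that, in a good scheme, $a$ is $b^0$ or a descendant of $b^0$, and let $k\in\NN$. Then $p_a\in G_{b^0}\subseteq\cl_\tau(G_b\cap R_b)$. So the open sets
$$\{\bar t\in T^k:\ |u(q)(t_i)-u(p_a)(t_i)|<\tfrac1k\text{ for }i\le k\},\qquad q\in G_b\cap R_b,$$
cover the compact space $T^k$. Apply Claim 1 to a finite subcover, with $\eps=1/k$. Afterwards, for any $k$ points of $T$, the node $b$ has a side child $c$ with $|u(p_c)-u(p_a)|<2/k$ at these points.

We now build an increasing sequence of good schemes in which every node eventually gets a distinguished child, and every triple $(a,b,k)$ is eventually treated in this way. The union is a countable tree without terminal nodes such that
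\begin{equation}\label{flip}
p_a\in\cl_\tau\{p_c: c\text{ is a side child of }b\}
\end{equation}
whenever $a$ is $b^0$ or a descendant of $b^0$.

Assign a binary word to every node and to every infinite branch, writing $0$ for a step to a distinguished child and $1$ for a step to a side child. Let $Y$ be the set of those $y\in M$ which belong to all the sets $O_b$ along some infinite branch. This branch is unique, since siblings have disjoint sets $O_c$. Let $\gamma(y)\in2^\omega$ be its word. As the sets $O_b$ are open, $\gamma:Y\to2^\omega$ is continuous.

For countable $D\subseteq T$, let $\tau_D$ be the pseudometrizable topology on $P$ generated by the functions $p\mapsto u(p)(t)$, $t\in D$.

\medskip
\textbf{Claim 2.} For every countable $D\subseteq T$ there is a $\tau_D$-continuous map $\varphi:(\omega+1)^\omega\to F^{-1}(Y)$ with $\gamma\circ F\circ\varphi=J$.

\begin{proof}
Let $d$ be a pseudometric for $\tau_D$. Given $x$ and $s\in\omega$, define a word $w_s$ of length $s$ by letting $w_s(i)=1$ if and only if $x_i<s$. Starting at the root, we choose nodes $a_s$ with word $w_s$ so that $d(p_{a_s},p_{a_{s+1}})<2^{-s}$.

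From any node $b$ we can append the digit $0$ without moving the point. By \eqref{flip} with $a=b^0$, we can append $1$ with an arbitrarily small $d$-move. This yields $a_{s+1}$ if $w_{s+1}$ extends $w_s$. Otherwise, at the first place $i$ where the words differ, we have $w_s(i)=0$ and $w_{s+1}(i)=1$. Let $b$ be the ancestor of $a_s$ of height $i$. By \eqref{flip}, we can pass from $a_s$ to a side child of $b$ with an arbitrarily small move. Then we append the remaining digits of $w_{s+1}$. We make these choices depend only on $a_s$ and $w_{s+1}$, so each $a_s$ is a locally constant function of $x$.

For $s\ge m$, the ancestor of $a_s$ of height $m$ changes only when $w_s\rest m$ does. So it is eventually equal to some node $b_m$. The nodes $b_m$ form a branch with word $J(x)$. Let $\varphi(x)$ be the only point of $\bigcap_mU_{b_m}$. Then $F(\varphi(x))\in Y$ and $\gamma(F(\varphi(x)))=J(x)$. Moreover $p_{a_s}\to\varphi(x)$ in $P$, whence $d(p_{a_s},\varphi(x))\le2^{1-s}$. Thus $\varphi$ is a $d$-uniform limit of locally constant maps.
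\end{proof}

Finally, we recall why $J$ is not a $\Sigma^0_n$-map. Identify the index set $\omega$ with $\omega^n$. Let $e=0$ for odd $n$ and $e=1$ for even $n$. Consider the $\Sigma^0_n$-set
$$N=\{z:\exists k_1\forall k_2\cdots\ z(k_1,\dots,k_n)=e\},$$
defined with $n$ alternating quantifiers. Every $\Sigma^0_{n+1}$-subset of $2^\omega$ has the form $\{t:\exists k_1\forall k_2\cdots\ t\in H_{k_1,\dots,k_n}\}$, where the sets $H_{k_1,\dots,k_n}$ are closed for odd $n$ and open for even $n$. Every open subset of $2^\omega$ is $\{t:g(t)<\omega\}$ for some continuous $g:2^\omega\to\omega+1$. Hence every $\Sigma^0_{n+1}$-subset of $2^\omega$ is a continuous preimage of $J^{-1}(N)$, and so $J^{-1}(N)\notin\Sigma^0_n$.

Take $N'\in\Sigma^0_n(M)$ with $N'\cap Y=\gamma^{-1}(N)$. By assumption, $F^{-1}(N')\in\Sigma^0_n(P,\tau)$. Since $\tau$ is hereditarily Lindel\"of, $F^{-1}(N')\in\Sigma^0_n(P,\tau_D)$ for some countable $D$. For the map $\varphi$ from Claim 2 we get $J^{-1}(N)=\varphi^{-1}(F^{-1}(N'))\in\Sigma^0_n$, a contradiction.
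\end{proof}

We shall need one set $B$ that works for many maps simultaneously.

\begin{defin}
Let $P$ be a separable metrizable Baire space, and let $\rho$ and $\tau$ be two weaker topologies on $P$. We write $\rho\lesssim\tau$ if every $\rho$-continuous map from $P$ into a separable metrizable space is $\tau$-continuous at all points of a comeager subset of $P$.
\end{defin}

The points of $\tau$-continuity form a $G_\delta$-set, so ``comeager'' may be replaced here by ``dense''.

\begin{col}\label{simult}
Let $\tau$ be a topology of pointwise type on a nonempty Polish space $P$. Let $\rho$ be a Tychonoff topology weaker than the topology of $P$, with $\Sigma^0_n(P,\rho)\subseteq\Sigma^0_n(P,\tau)$ for some $n\in\NN$. Then there is a nonempty open $B\subseteq P$ such that $\rho\lesssim\tau$ on every nonempty open subset of $B$.
\end{col}

\begin{proof}
We first find $B$ such that, for every $\rho$-continuous $h:P\to\RR$, the function $h\rest B$ is $\tau$-continuous at a dense set of points. If there is none, choose a counterexample $h_B$ for each nonempty $B$ in a countable base. The diagonal map $(h_B)_B$ then contradicts Theorem \ref{generic}.

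Since $\rho$ is hereditarily Lindel\"of, a $\rho$-continuous map from an open subset of $B$ into a separable metrizable space is continuous for the topology generated by countably many such functions $h$. It is $\tau$-continuous at every point where all the corresponding functions $h\rest B$ are.
\end{proof}

\section{Non-scattered compacta and non-Asplund spaces}

\begin{thrm}\label{main}
Let $X$ be a Tychonoff space and let $E$ be a Banach space.
\begin{enumerate}[(i)]
\item If $C_p(X)\preceq E_w$, then $X$ is functionally countable.
\item If $X$ is functionally countable and $E_w\preceq C_p(X)$, then $E$ is Asplund.
\end{enumerate}
In particular, if there is a finite level isomorphism or a $\sigma$-homeomorphism between $C_p(X)$ and $E_w$, then $X$ is functionally countable and $E$ is Asplund.
\end{thrm}

The proof rests on two propositions. Call a subset of a separable Banach space \textit{thick} if it is a dense subset of a nonempty open set and is a Baire space in the norm topology. Every non-meager set contains a thick set: intersect it with an open set in which it is everywhere non-meager. Nonempty relatively open subsets and relatively comeager subsets of thick sets are thick.

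For $Y\subseteq T$, we denote by $\tau_Y$ the topology of pointwise convergence on $Y$. For a map $\Phi$ into $E$, we denote by $\tau_\Phi$ the topology induced by $\Phi$ from $E_w$. In the next proof, the use of closed sets of finite supports follows \cite{Ok} and \cite[Theorem 4.1]{KM1}. The dimension theory used in \cite{KM1} is replaced by averaging.

\begin{fact}\label{aver}
Let $Y$ be an uncountable subset of a metrizable compactum $T$, let $P\subseteq C(T)$ be thick, and let $\Phi:P\to E$ be norm continuous. Then the relations $\tau_Y\lesssim\tau_\Phi$ and $\tau_\Phi\lesssim\tau_T$ cannot both hold on $P$.
\end{fact}

\begin{proof}
Suppose that both hold. We may assume that $E$ is separable. After a translation and a dilation of $C(T)$, we may also assume that $P$ meets every nonempty open subset of $\{f:\|f\|<3\}$. Fix a countable base $\mathcal B$ of $P_1=\{f\in P:\|f\|<1\}$.

We regard a tuple $\bar\mu\in B_{E^*}^k$ as an operator $E\to\RR^k$, and write $|\cdot|$ for the maximum norm of $\RR^k$. For a finite set or tuple $S$ in $T$, let
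$$O(g,S,\delta)=\{h\in P:|h-g|<\delta\text{ on }S\}.$$

\textbf{Claim 1.} There are $k,l\in\NN$, $\eps>0$, a nonempty $U\in\mathcal B$, a Cantor set $\Delta\subseteq T$, and continuous maps $x\mapsto\bar\mu_x\in B^k_{E^*}$ and $x\mapsto\bar s_x\in T^l$ on $\Delta$, such that for all $x\in\Delta$, $g\in U$ and $h\in P$,
\begin{align}
h(x)>1\ &\Longrightarrow\ |\bar\mu_x(\Phi h-\Phi g)|\ge2\eps,\label{big}\\
h\in O(g,\bar s_x,\tfrac1l)\ &\Longrightarrow\ |\bar\mu_x(\Phi h-\Phi g)|\le\eps.\label{small}
\end{align}

\begin{proof}
Let $x\in Y$. Evaluation at $x$ is $\tau_\Phi$-continuous at some $f\in P_1$. So there are $k$, $\bar\mu\in B^k_{E^*}$ and a rational $\eps>0$ such that $h(x)>1$ implies $|\bar\mu(\Phi h-\Phi f)|\ge3\eps$. Let $U_0\subseteq P_1$ be an open neighborhood of $f$ with $\diam\Phi(U_0)\le\eps/2$.

The map $\bar\mu\circ\Phi$ is $\tau_T$-continuous at some $f'\in U_0$. So there are $l$ and $\bar s\in T^l$ with $|\bar\mu(\Phi h-\Phi f')|\le\eps/2$ for all $h\in O(f',\bar s,2/l)$. Choose $U\in\mathcal B$ with $f'\in U\subseteq U_0$ and $\diam U\le1/l$. Then the triple $(x,\bar\mu,\bar s)$ satisfies \eqref{big} and \eqref{small}.

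Uncountably many $x\in Y$ give the same $k,l,\eps,U$. For these parameters, the triples satisfying \eqref{big} and \eqref{small} for all $g\in U$, $h\in P$ form a closed subset $Z$ of the metrizable compactum $T\times B^k_{E^*}\times T^l$. The projection of $Z$ to $T$ is compact and uncountable, and over it $Z$ has a Borel selection. This selection is continuous on some Cantor set.
\end{proof}

Put $\eta=\eps/(8k)$.

\medskip
\textbf{Claim 2.} There are $g\in U$, $m\in\NN$, $n\ge2m$, and pairwise disjoint infinite sets $V_1,\dots,V_n\subseteq\Delta$ with the following property. For every $\bar x\in\prod_iV_i$ there is $S(\bar x)\subseteq T$ with at most $m$ points such that
\begin{equation}\label{mean}
h\in O(g,S(\bar x),\tfrac1m)\ \Longrightarrow\ \Big|\sum_{i=1}^n\bar\mu_{x_i}(\Phi h-\Phi g)\Big|\le n\eta.
\end{equation}

\begin{proof}
Let $\Lambda$ be the weak* compact set of probability measures on $\Delta$. The formula $\bar\mu_\lambda(e)=\int\bar\mu_x(e)\,d\lambda(x)$ defines a continuous map $\Lambda\to B^k_{E^*}$. Fix a countable dense $Q\subseteq U$. For $g\in Q$ and $m\in\NN$, let $\Lambda_{g,m}$ consist of those $\lambda$ for which there is $\bar t\in T^m$ with
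$$|\bar\mu_\lambda(\Phi h-\Phi g)|\le\eta\quad\text{for all }h\in O(g,\bar t,\tfrac1m).$$
This set is closed, being the projection of a closed subset of $\Lambda\times T^m$.

These sets cover $\Lambda$. Indeed, $\bar\mu_\lambda\circ\Phi$ is $\tau_T$-continuous at some $f\in U$. So $|\bar\mu_\lambda(\Phi h-\Phi f)|\le\eta/2$ on some set $O(f,\bar t,2/m)$ with $\bar t\in T^m$. Then $\lambda\in\Lambda_{g,m}$ for any $g\in Q$ close enough to $f$.

By the Baire theorem, some $\Lambda_{g,m}$ has nonempty interior. Since $\Delta$ has no isolated points, this interior contains a measure $\frac1n\sum_{i=1}^n\delta_{x_i}$ with $n\ge2m$ and distinct $x_i$. Let $V_i$ be a small enough neighborhood of $x_i$ in $\Delta$.
\end{proof}

Given points $x^0_i,x^1_i\in V_i$ and $e\in\{0,1\}^n$, write $\bar x^e=(x_1^{e_1},\dots,x_n^{e_n})$. Let $S^*$ be the union of all the sets $S(\bar x^e)$ and of the sets of entries of the tuples $\bar s_{x^0_j}$, $j\le n$.

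\medskip
\textbf{Claim 3.} The points $x^0_i,x^1_i$ can be chosen so that $x^1_i\notin S^*$ for all $i$ in some set $I$ with $|I|\ge n/2$.

\begin{proof}
Color $\bar x\in\prod_iV_i$ by the set $\{i:x_i\notin S(\bar x)\}$. This set has at least $n-m\ge n/2$ elements. Fix an integer $N>n(2^nm+nl)$. By the product Ramsey theorem \cite[Section 5.1]{GRS}, there are $N$-element sets $W_i\subseteq V_i$ such that $\prod_iW_i$ has a single color $I$.

Choose all $2n$ points $x^0_i,x^1_i\in W_i$ independently and uniformly. Let $i\in I$. If $e_i=1$, then $x^1_i\notin S(\bar x^e)$, because $\bar x^e$ has color $I$. The remaining sets which make up $S^*$ do not depend on $x^1_i$, and together they have at most $2^nm+nl$ points. So $x^1_i\in S^*$ has probability at most $(2^nm+nl)/N<1/n$. Hence some choice works for all $i\in I$.
\end{proof}

By Claim 3, the conditions
$$\|h\|<3,\qquad|h-g|<\tfrac1{l+m}\text{ on }S^*,\qquad h(x^1_i)>1\text{ for }i\in I$$
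define a nonempty open subset of $C(T)$. Pick $h\in P$ in this set, and put $y^j_i=\bar\mu_{x^j_i}(\Phi h-\Phi g)\in\RR^k$. By \eqref{big} and \eqref{small}, $|y^1_i-y^0_i|\ge\eps$ for $i\in I$. By \eqref{mean}, $|\sum_iy_i^{e_i}|\le n\eta$ for every $e$.

Fix a coordinate $c\le k$, and compare the choice of $e$ maximizing $\sum_iy_i^{e_i}(c)$ with the opposite choice. This gives $\sum_i|y^1_i(c)-y^0_i(c)|\le2n\eta$. Summing over $c$, we obtain
$$\frac{n\eps}2\le\sum_{i\in I}|y^1_i-y^0_i|\le2kn\eta=\frac{n\eps}4,$$
which is absurd.
\end{proof}

\begin{fact}\label{dual}
Let $P$ be a thick subset of a separable Banach space $E$, and let $w$ be the weak topology on $P$. Suppose that a separable metrizable topology $\rho$ on $P$, weaker than the norm topology, satisfies $\rho\lesssim w$ and $w\lesssim\rho$. Then $E^*$ is separable.
\end{fact}

\begin{proof}
The identity $(P,w)\to(P,\rho)$ is continuous at the points of a comeager set $P_0\subseteq P$. Since $w$ is hereditarily Lindel\"of, there is a countable $D\subseteq E^*$ such that on $P_0$ the topology $\rho$ is weaker than $\sigma(E,D)$.

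Let $\mu\in E^*$. Then $\mu\rest P$ is $\rho$-continuous at some $p\in P_0$. Take $r>0$ such that $P_0$ is dense in the open ball of radius $r$ about $p$. Given $\eps>0$, there are $\nu_1,\dots,\nu_k\in D$ and $\delta>0$ such that $|\mu(q-p)|\le r\eps$ whenever $q\in P_0$ and $\max_i|\nu_i(q-p)|<\delta$. By density, $\mu$ has norm at most $\eps$ on $\bigcap_i\Ker\nu_i$. By the Hahn--Banach theorem, $\mu$ is within $\eps$ of $\vspan(\nu_1,\dots,\nu_k)$. So $\vspan(D)$ is norm dense in $E^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that some continuous $\pi:X\to[0,1]$ has uncountable range $Y$, and put $T=\overline Y$. The map $f\mapsto f\circ\pi$ embeds $(C(T),\tau_Y)$ in $C_p(X)$. Hence there is an injection $\Phi:C(T)\to E$ witnessing $(C(T),\tau_Y)\preceq E_w$.

Assume first that $\Phi$ is a $\Sigma^0_n$-isomorphism onto its image. By Lemma \ref{sep}, its restriction to some dense $G_\delta$-subset $G$ of the Banach space $C(T)$ is norm continuous. On $G$, both $\tau_T$ and $\tau_\Phi$ are of pointwise type; for the latter use the canonical embedding $E\to C(B_{E^*})$. Moreover
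$$\Sigma^0_n(G,\tau_Y)=\Sigma^0_n(G,\tau_\Phi)\subseteq\Sigma^0_n(G,\tau_T).$$
Apply Corollary \ref{simult} twice, the second time inside the set obtained the first time. We get a nonempty relatively open $P\subseteq G$ on which $\tau_Y\lesssim\tau_\Phi$ and $\tau_\Phi\lesssim\tau_T$. This contradicts Proposition \ref{aver}.

Assume now that $\Phi$ is a $\sigma$-homeomorphism onto its image. One of the pieces is non-meager, so $\tau_Y=\tau_\Phi$ on a thick set $P$. The set $\Phi(P)$ is weakly separable, hence norm separable, and $\Phi\rest P$ is norm Borel. After passing to a comeager subset of $P$, it is norm continuous. Again this contradicts Proposition \ref{aver}.

(ii) We may assume that $E$ is separable, and we must show that $E^*$ is separable. Let $\Psi$ witness $E_w\preceq C_p(X)$, and let $\rho$ be the topology on $E$ induced by $\Psi$.

Suppose that $\Psi$ is a $\Sigma^0_n$-isomorphism onto its image. By Lemmas \ref{sep} and \ref{fc}, there is a dense $G_\delta$-set $G\subseteq E$ on which $\rho$ is separable, metrizable and weaker than the norm topology. The space $(G,\rho)$ embeds in a norm compact Hilbert cube in $C(\omega+1)$, where the norm and pointwise topologies agree. So $\rho$ is of pointwise type on $G$, and so is the weak topology. Two applications of Corollary \ref{simult} give a thick set to which Proposition \ref{dual} applies.

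If $\Psi$ is a $\sigma$-homeomorphism onto its image, then $\rho$ equals the weak topology on a thick set $P$. The space $(P,\rho)$ is separable, hence metrizable by Lemma \ref{fc}. So Proposition \ref{dual} applies directly.
\end{proof}

\begin{col}\label{compact}
Let $K$ and $L$ be compact spaces, at least one of which is not scattered. Then there is neither a finite level isomorphism nor a $\sigma$-homeomorphism between $C_p(K)$ and $C_w(L)$.
\end{col}

This covers every $L$ considered in \cite[Theorem 4.1]{KM1}. Indeed, if $L$ is scattered and $C_w(M)$ embeds in $C_w(L)$, then $C_w(M)\preceq C_p(L)$ by Proposition \ref{pos}(A). So $M$ is scattered by Theorem \ref{main}(ii). The known solution of Problem \ref{p1} also follows.

\begin{col}[\cite{KK}, \cite{KM2}]\label{homeo}
If $E$ is an infinite-dimensional Banach space, then $E_w$ is not homeomorphic to any space $C_p(X)$.
\end{col}

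\begin{proof}
Otherwise $X$ is functionally countable, and by Lemma \ref{fc} all separable subspaces of $E_w$ are metrizable. This fails for every separable infinite-dimensional linear subspace.
\end{proof}

Together with Proposition \ref{pos}, the main theorem gives two characterizations.

\begin{col}\label{same}
For a compact space $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is scattered;
\item $C_p(K)$ and $C_w(K)$ are $\Sigma^0_2$-isomorphic;
\item $C_p(K)$ and $C_w(K)$ are $\Sigma^0_n$-isomorphic for some $n\in\NN$;
\item $C_p(K)$ and $C_w(K)$ are $\sigma$-homeomorphic.
\end{enumerate}
\end{col}

\begin{col}
For an infinite metrizable compactum $K$ and a separable infinite-dimensional Banach space $E$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is countable and $E^*$ is separable;
\item $C_p(K)$ and $E_w$ are $\Sigma^0_n$-isomorphic for some $n\in\NN$;
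\item $C_p(K)$ and $E_w$ are $\sigma$-homeomorphic.
\end{enumerate}
\end{col}

We can now solve Problem \ref{p2} for metrizable compacta.

\begin{col}\label{table}
Let $K$ and $L$ be infinite metrizable compacta and let $1\le\xi<\omega_1$. Then $C_p(K)$ and $C_w(L)$ are $\Sigma^0_\xi$-isomorphic if and only if either $\xi\ge\omega$, or $\xi\ge2$ and both $K$ and $L$ are countable.
\end{col}

\begin{proof}
Necessity follows from Corollaries \ref{compact} and \ref{homeo}. For $\xi\ge\omega$ use Proposition \ref{pos}(B). If $K$ and $L$ are countable, then $C_p(K)$ and $C_p(L)$ are homeomorphic \cite{DGM}, and we apply Proposition \ref{pos}(A) to $L$.
\end{proof}

Our arguments say nothing about infinite levels for non-metrizable compacta. The weak and the pointwise Borel sets in $C(\beta\omega)$ are different \cite{MP}, but this excludes only the identity map.

\begin{question}
Are $C_p(\beta\omega)$ and $C_w(\beta\omega)$ Borel isomorphic?
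\end{question}

\section{Further remarks on sequential homeomorphisms}

A \textit{sequential homeomorphism} is a bijection which preserves convergent sequences and their limits in both directions. We write $Y\approx Z$ if one exists. Banakh \cite{Ba2} studied this relation for the weak topologies of spaces with separable duals. Corollary \ref{compact} has no counterpart for it.

\begin{thrm}\label{seq}
If $K$ and $L$ are uncountable metrizable compacta, then $C_p(K)\approx C_w(L)$.
\end{thrm}

In this section only convergent sequences matter. For an abelian group $G$ with sequentially continuous operations, let $G^\infty$ be the group of finitely supported sequences in $G$. Convergence in $G^\infty$ means coordinatewise convergence with supports contained in one finite set. Let $\sigma$ be the set of finitely supported real sequences and let $\Omega=c_0$, both with the topology inherited from $\RR^\omega$. Rearranging coordinates gives
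$$\sigma^\infty\approx\sigma^\infty\times\sigma^\infty\approx(\RR^\infty)^\infty\times\sigma^\infty\approx(\RR^\infty\times\sigma)^\infty.$$

We use the following facts from infinite-dimensional topology. The space $\Omega$ and its subspace $B_{c_0}$ are homeomorphic to $\sigma^\omega$ (see \cite{DGM} and \cite{Ba1}). Every homeomorphism between two $Z$-sets of $\sigma^\omega$ extends to a homeomorphism of $\sigma^\omega$ \cite{BM}. Here a closed set is a \textit{$Z$-set} if every map of a cube into the space can be approximated by maps missing that set.

The first lemma is a parametric form of a device of Toru\'nczyk \cite{To}.

\begin{lem}\label{tor}
Let $(y,z)\mapsto r_y(z)$ be a sequentially continuous map $Y\times G\to G$ with $r_y\circ r_y=r_y$, and let $Z=\{(y,z):r_y(z)=z\}$. Then $Z\times G^\infty\approx Y\times G^\infty$.
\end{lem}

\begin{proof}
Send $(y,z,(t_i)_{i\ge1})$ to $(y,(s_i)_{i\ge1})$, where $g_i=z+t_i$, $s_1=g_1$ and $s_{i+1}=g_{i+1}-r_y(g_i)$. If $t_i=0$ for $i\ge N$, then $s_i=0$ for $i>N$. Conversely, $y$ and $(s_i)$ determine $(g_i)$ recursively. If $s_i=0$ for $i>N$, then $g_i=r_y(g_N)$ for $i>N$, which recovers $z$ and $(t_i)$. In both directions, one $N$ serves for a whole convergent sequence.
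\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
By Miljutin's theorem \cite[4.4.8]{AK}, $C(K)$ and $C(L)$ are isomorphic, so we may assume that $L=K$. The theorem follows from three claims.

\medskip
\textbf{Claim 1.} $C_p(K)\times\sigma^\infty\approx C_w(K)\times\sigma^\infty$.

\begin{proof}
Fix a probability measure $\lambda$ with support $K$. For continuous $f:K\to[-\infty,\infty]$ put
$$\psi_n(f)=\int\min\{1,(|f|-n)^+\}\,d\lambda,\qquad\psi(f)=(\psi_n(f))_{n\in\omega}.$$
Then $\psi_n(f)=0$ exactly when $|f|\le n$. Each $\psi_n$ is continuous along pointwise convergent sequences. So $\psi$ is sequentially continuous both as a map $C_p(K)\to\sigma$ and as a map $C_w(K)\to\RR^\infty$.

Let $H$ be the nonnegative cone of $\RR^\infty$. For $a\in H$ put
$$h_a(t)=\arctan t+\sum_n\arctan(a_nt),\qquad\ell(a)=\tfrac\pi2\big(1+|\{n:a_n>0\}|\big).$$
The function $h_a$ is an increasing homeomorphism of $\RR$ onto $(-\ell(a),\ell(a))$. Extend $h_a^{-1}$ to $\RR$ by the values $\pm\infty$. For real $c$, the inequalities $h_a^{-1}(t)>c$ and $t>h_a(c)$ are equivalent, and likewise with $<$. So both $h_a(t)$ and $h_a^{-1}(t)$ are sequentially continuous in $(a,t)$.

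Let $G=\RR^\infty\times\sigma$ and
$$Z=\{(g,a,s)\in C_w(K)\times G:\ a\in H,\ s=\psi(h_a^{-1}\circ g)\}.$$
For points of $Z$ the function $h_a^{-1}\circ g$ is bounded, because $s\in\sigma$. A sequence in $C(K)$ converges weakly if and only if it is bounded and converges pointwise. Hence $(f,a)\mapsto(h_a\circ f,a,\psi(f))$ is a sequential homeomorphism of $C_p(K)\times H$ onto $Z$.

For $(g,a,s)\in C_w(K)\times G$, write $|a|=(|a_n|)_n$ and put
$$\delta=\sum_n2^{-n}\min\{1,|s_n-\psi_n(h_{|a|}^{-1}\circ g)|\},\qquad a'=|a|+\delta\psi(g).$$
We have $\|g\|<\ell(a')$. For $\delta=0$ this holds because $(g,|a|,s)\in Z$, and for $\delta>0$ because $a'_n>0$ for all $n<\|g\|$. Thus $r_g(a,s)=(a',\psi(h_{a'}^{-1}\circ g))$ belongs to $G$. This map satisfies the assumptions of Lemma \ref{tor}, and its set of fixed points is $Z$. We get
$$C_p(K)\times H\times\sigma^\infty\approx C_w(K)\times\sigma^\infty.$$
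The same lemma, applied to the retraction $a\mapsto|a|$, gives $H\times(\RR^\infty)^\infty\approx(\RR^\infty)^\infty$. So $H\times\sigma^\infty\approx\sigma^\infty$, and the claim follows.
\end{proof}

\textbf{Claim 2.} $C_p(K)\approx C_p(K)\times\sigma^\infty$.

\begin{proof}
Identify a Cantor set in $K$ with $(\omega+1)^\omega$. For $v\in\omega^{<\omega}$, let $[v]$ be the clopen set of sequences extending $v$, and let $x_v=v^\frown(\omega,\omega,\dots)$. Extend the indicator functions of the sets $[v^\frown k]$ to continuous $u_{v,k}:K\to[0,1]$ whose cozero sets are disjoint for fixed $v$. The formulas
$$\pi_v(f)=\big(f(x_{v^\frown k})-f(x_v)\big)_{k\in\omega},\qquad\iota_v(a)=\sum_ka_ku_{v,k}$$
define continuous linear maps $\pi_v:C_p(K)\to\Omega$ and $\iota_v:\Omega\to C_p(K)$. The composition $\pi_{v'}\iota_v$ is the identity for $v'=v$, and is zero otherwise. Enumerate these pairs as $(\pi_i,\iota_i)$, $i\in\NN$.

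Let $f_n\to f$ in $C_p(K)$. By the Baire theorem, there is a nonempty open subset of the Cantor set on which $f$ and all $f_n$ have oscillation at most $1$. It contains infinitely many sets $[v]$. Hence
\begin{equation}\label{often}
\|\pi_if\|\le1\ \text{ and }\ \sup_n\|\pi_if_n\|\le1\quad\text{for infinitely many }i.
\end{equation}

The set $A_i=\{(a_1,\dots,a_i)\in\Omega^i:\min_j\|a_j\|\le1\}$ is a $Z$-set in $\Omega^i$, as one sees by setting a far coordinate of each $a_j$ equal to $2$. Likewise, $A_i\times\{0\}$ is a $Z$-set in $\Omega^i\times\sigma$. So there is a homeomorphism $\Omega^i\to\Omega^i\times\sigma$ sending every $a\in A_i$ to $(a,0)$. Apply it to the first factor of $C_p(K)=\Omega^i\times\bigcap_{j\le i}\Ker\pi_j$. We obtain a homeomorphism $\Theta_i:C_p(K)\to C_p(K)\times\sigma$. It does not change $\pi_j$ for $j>i$, and $\Theta_i(f)=(f,0)$ whenever $\min_{j\le i}\|\pi_jf\|\le1$.

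Consider the chains $(g_i)_{i\ge0}$, $(s_i)_{i\ge1}$ which satisfy $\Theta_i(g_i)=(g_{i-1},s_i)$ for all $i\ge1$. If $\|\pi_Nf\|\le1$, there is exactly one chain with $g_i=f$ for all large $i$, and it has $g_i=f$ and $s_i=0$ for $i\ge N$. Put $\Theta(f)=(g_0,(s_i))$.

Conversely, each $(g_0,(s_i))\in C_p(K)\times\sigma^\infty$ determines a chain. Choose $N$ with $\|\pi_Ng_0\|\le1$ and $s_i=0$ for $i\ge N$. Then $\pi_Ng_{N-1}=\pi_Ng_0$, so $g_i=g_{N-1}$ for all $i\ge N$. Thus $\Theta$ is a bijection onto $C_p(K)\times\sigma^\infty$. By \eqref{often}, in both directions one $N$ serves for a whole convergent sequence. So $\Theta$ is a sequential homeomorphism.
\end{proof}

\textbf{Claim 3.} $C_w(K)\approx C_w(K)\times\sigma^\infty$.

\begin{proof}
The bounded operators $\pi_1$ and $\iota_1$ show that $(c_0)_w$ is a factor of $C_w(K)$. So it suffices to prove that $(c_0)_w\approx\sigma^\omega\times\sigma^\infty$. We use a tower argument, as in \cite{Ba2}. The two spaces are the increasing unions of the sets $nB_{c_0}$ and $\sigma^\omega\times\sigma^n$, respectively, and every convergent sequence lies in one of these sets. Each of these sets is homeomorphic to $\sigma^\omega$ and is a $Z$-set in the next one. Hence we can choose homeomorphisms $nB_{c_0}\to\sigma^\omega\times\sigma^n$, each extending the previous one. Their union is a sequential homeomorphism.
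\end{proof}

Combining the three claims, we get $C_p(K)\approx C_w(K)$.
\end{proof}

\end{document}
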